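\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cX}{\mathcal X}
\newcommand{\cG}{\mathcal G}
\newcommand{\cR}{\mathcal R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cV}{\mathcal V}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\hh}{\mathsf h}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{The Minimax Volume of Confidence Regions for Multiple Functionals in Constrained Inverse Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
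\maketitle

\begin{abstract}
How small can a finite-sample confidence region for $k$ linear functionals be in a Gaussian inverse problem with convex constraints? For $k=1$ the answer is given by Donoho's modulus of continuity. We answer the question for every $k$, every forward operator and every closed convex constraint set, with constants that do not depend on the dimensions of the data or the signal. Measuring a region by the $k$-th root of its expected volume, we show that: (i) the minimax size is determined, within a factor $\sqrt e+O(k^{-1/2})$, by the region that the refuted Burrus conjecture would report on noiseless data; (ii) it is within the same factor of the worst-case size achieved by an oracle procedure tuned to the true signal, and $\sqrt e$ is best possible; and (iii) at a fixed level, its logarithm equals the largest conditional entropy per functional, up to $O(k^{-1/2})$. The main construction inverts a sequential test that needs no calibration. In contrast, strict bounds and likelihood ratio regions built from $n$ observations can be too large by a factor of order $\sqrt{n/k}$, even with optimal thresholds.
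\end{abstract}

\section{Introduction}

Consider the observation model
\begin{equation}\label{eq:model}
y=Kx^*+\varepsilon,\qquad \varepsilon\sim\cN(0,I_n),\qquad x^*\in\cX,
\end{equation}
with a known matrix $K\in\RR^{n\times p}$ and a known closed convex set $\cX\subseteq\RR^p$. The quantity of interest is $Hx^*$, for a given $H\in\RR^{k\times p}$. We call a region $\cR(y)\subseteq\RR^k$ \emph{valid} if
\begin{equation}\label{eq:valid}
\PP_x\big(Hx\in\cR(y)\big)\ge1-\alpha\qquad\text{for all }x\in\cX .
\end{equation}
Batlle, Patil, Stanley, Ruiz Lupon, Owhadi and Kuusela \cite{source} showed that the optimization-based regions used for this problem all come from thresholding one of three statistics:
\begin{gather*}
\lambda^1(\mu,y)=\inf_{x\in\cX,\;Hx=\mu}\|Kx-y\|^2,\\
\lambda^2_u=\lambda^1-\inf_{x\in\RR^p}\|Kx-y\|^2,\qquad
\lambda^2_c=\lambda^1-\inf_{x\in\cX}\|Kx-y\|^2 .
\end{gather*}
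They found the best thresholds for the first two statistics and compared the resulting regions by volume. They left open how these regions compare with the best possible ones.

This paper addresses that question. Write $|A|$ for the Lebesgue measure of $A\subseteq\RR^k$. For a non-empty convex set $\cG\subseteq\cX$, the \emph{minimax volume} is
\[
\cV_\alpha(\cG)=\inf_{\cR\text{ valid}}\ \sup_{x\in\cG}\ \EE_x|\cR(y)| .
\]
Coverage is always required on all of $\cX$, and $\cG$ only specifies where the region should be small. The choice $\cG=\cX$ gives the classical minimax problem. The choice $\cG=\{x\}$ gives the volume achieved by an oracle that may tune the procedure to $x$. Intermediate choices matter for cones such as $\{x\ge0\}$, over which the worst-case volume is often infinite. We allow randomized regions in the infimum, but our minimax upper bounds do not use randomization.

The answer involves the sets
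\begin{equation}\label{eq:burrus}
\cB_x(r)=\{Hx':x'\in\cX,\ \|K(x'-x)\|\le r\},\qquad V(r)=\sup_{x\in\cG}|\cB_x(r)| .
\end{equation}
Up to a null set, $\cB_x(r)$ is what each of the three statistics reports at threshold $r^2$ when the data happen to be noiseless. The Burrus conjecture \cite{Burrus}, in its $k$-functional form, asserted that $\lambda^2_c$ can be thresholded at a $\chi^2_k$ quantile. This is false \cite{disproof}, and valid thresholds can be of order $n$. We show that the \emph{volume} the conjecture promised is nevertheless attainable by a different procedure, and that it is nearly the least possible. Let $q=q_\alpha>k$ be the Chernoff bound for the $\chi^2_k$ quantile, defined by
\begin{equation}\label{eq:q}
q-k-k\log(q/k)=2\log(1/\alpha).
\end{equation}
Our main result (Theorem~\ref{thm:main}) implies that, for all $K,H,\cX,\cG$ and all $\alpha\le1/2$,
\[
e^{-(\sqrt k+4)^2/2}\;V(\sqrt q)\ \le\ \cV_\alpha(\cG)\ \le\ \big(1+\sqrt{2\pi k}\big)\,V(\sqrt q).
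\]
The natural linear measure of size is the \emph{volume radius}, the $k$-th root of the volume. On that scale the two bounds differ by a factor of at most $\sqrt e+O(k^{-1/2})$.

\subsection{Related work}

For $k=1$ the problem is well understood. Donoho \cite{Donoho} proved that fixed-length intervals around affine estimators are nearly minimax over any convex set. Cai and Low \cite{CaiLow} treated $\cG\ne\cX$, and Armstrong and Koles\'ar \cite{AK} obtained exact results. Theorem~\ref{thm:main} extends the theorems of Donoho and of Cai and Low to arbitrary $k$. For $k=1$ it adds nothing to them.

For general $k$, Pratt's identity \cite{Pratt} solves the case $\cG=\{x\}$; see also \cite{BCH}. Evans, Hansen and Stark \cite{EHS} characterized minimax expected measure regions through least favorable priors and solved some one-dimensional models. Schafer and Stark \cite{SS} gave a Monte Carlo approximation. These works do not evaluate the minimax volume for a general constraint set.

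The neighboring literature concerns estimation in a norm. Neykov \cite{Neykov} found the Euclidean minimax rate over convex sets when $K=H=I$. For indirect observations, the polyhedral estimates of Juditsky and Nemirovski \cite{JN} are minimax up to logarithmic factors over a structured family of symmetric sets; see \cite{JN26} for a recent account. We are not aware of an earlier dimension-free characterization of the minimax volume for $k>1$.

Several of our tools are borrowed. We invert e-values \cite{RW} formed as products of predictable likelihood ratios, as in sequential universal inference \cite{WRB}. The independent pieces are obtained by Gaussian data thinning \cite{thinning}. The volume analysis adapts the potential argument for exponential weights with a decreasing learning rate \cite{CBL}. Using a prior to reduce size while retaining frequentist coverage goes back to Pratt, and was applied to constrained inverse problems in \cite{SPK}. The use of reverse hypercontractivity to pass between entropy and error probability is due to Liu, van Handel and Verd\'u \cite{LHV}.

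\subsection{Summary of contributions}

\begin{itemize}
\item We construct a sequential test statistic whose coverage is automatic and whose volume can be bounded without reference to $n$ or $p$ (Section~\ref{sec:seq}).
\item We determine the minimax volume radius within the sharp factor $\sqrt e+O(k^{-1/2})$, for every convex $\cG\subseteq\cX$ (Theorem~\ref{thm:main}). For $\cG=\cX$ and fixed $\alpha$, we give an entropy formula that is exact up to a factor $1+O(k^{-1/2})$ (Theorem~\ref{thm:entropy}). For compact $\cG$, convex polyhedral regions are optimal up to an absolute constant (Theorem~\ref{thm:convex}).
\item We show that no calibration of $\lambda^1$, $\lambda^2_u$ or $\lambda^2_c$ is near-minimax in general, and that neither are convex regions of a fixed shape (Section~\ref{sec:compare}).
\end{itemize}

Section~\ref{sec:warm} sets up notation and proves the lower bound. Sections~\ref{sec:seq} and~\ref{sec:minimax} contain the construction and the main theorems. Section~\ref{sec:compare} compares them with existing methods, and Section~\ref{sec:discussion} lists what remains open.

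\section{Warming up with the oracle problem}\label{sec:warm}

Throughout, $0<\alpha\le1/2$, $\ell=\log(1/\alpha)$, $Z\sim\cN(0,1)$, and $z=\Phi^{-1}(1-\alpha)$. The function $F(r)=r^2-k-k\log(r^2/k)$ has $F'\ge0$ and $F''\ge2$ on $[\sqrt k,\infty)$, so $F(r+t)\ge F(r)+t^2$ there for $t\ge0$. Together with \eqref{eq:q}, this gives
\begin{equation}\label{eq:qbounds}
k+2\ell\le q\le\big(\sqrt k+\sqrt{2\ell}\big)^2,\qquad
\sqrt{q_{\alpha\omega}}\le\sqrt{q_\alpha}+\sqrt{2\log(1/\omega)}\quad(0<\omega\le1).
\end{equation}

\subsection{Geometry of the noiseless regions}

Let $\Omega$ be the interior of $H\cX$. We assume it is non-empty, since otherwise $H\cX$ is a valid region of volume zero. The boundary $\partial\Omega$ is a null set, and we include it in our regions when convenient. For $\mu\in\Omega$, let $\cX_\mu=\{x\in\cX:Hx=\mu\}$, and let $\Pi_\mu$ be the Euclidean projection onto the closure of $K\cX_\mu$. Put
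\[
d(\mu,\theta)=\|\theta-\Pi_\mu\theta\|=\sqrt{\lambda^1(\mu,\theta)} .
\]
As a partial minimum of a convex function, $d$ is jointly convex, and hence continuous, on $\Omega\times\RR^n$. Therefore $\Pi_\mu\theta=\theta-\frac12\nabla_\theta d^2(\mu,\theta)$ is jointly Borel. We will also use
\[
W(s)=\sup_{x\in\cG}\int_\Omega e^{-s\,d^2(\mu,Kx)/2}\,d\mu,\qquad s>0 .
\]

\begin{lemma}[Concavity and scaling]\label{lem:geom}
Let $0<t\le1$ and $r,s>0$.
\begin{enumerate}
\item[(i)] $|\cB_x(tr)|\ge t^k|\cB_x(r)|>0$.
\item[(ii)] Either $V$ is infinite on $(0,\infty)$, or $V^{1/k}$ is finite, non-decreasing and concave on $[0,\infty)$.
\item[(iii)] $W$ is non-increasing, $W(ts)\le t^{-k/2}W(s)$, and $W(s)\le\int_0^\infty V(r)\,sr\,e^{-sr^2/2}\,dr$.
\end{enumerate}
\end{lemma}

\begin{proof}
Convexity of $\cX$ gives
\[
(1-t)\cB_{x'}(r')+t\cB_x(r)\subseteq\cB_{(1-t)x'+tx}\big((1-t)r'+tr\big).
\]
Taking $x'=x$ and $r'=0$ gives the first inequality in (i). The volume is positive because $\cB_x(r)$ contains a small homothetic copy of any simplex in $H\cX$. Part (ii) follows from (i), the same inclusion, the Brunn--Minkowski inequality and the convexity of $\cG$.

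Next, $\{d(\cdot,Kx)<r\}\subseteq\cB_x(r)\cap\Omega\subseteq\{d(\cdot,Kx)\le r\}$. By Tonelli's theorem,
\[
\int_\Omega e^{-s\,d^2(\mu,Kx)/2}\,d\mu=\int_0^\infty\big|\cB_x(r/\sqrt s)\big|\,re^{-r^2/2}\,dr .
\]
This identity and (i) give (iii).
\end{proof}

\subsection{The oracle volume}

The identity in the next result is Pratt's \cite{Pratt}, specialized to convex null hypotheses. Define
\[
c_{k,\alpha}=\EE\big[\min\{1,(z+Z)_+/\sqrt q\}^k\big].
\]

\begin{proposition}[Oracle volume]\label{prop:oracle}
For every $x\in\cX$,
\[
\cV_\alpha(\{x\})=\int_\Omega\Phi\big(z-d(\mu,Kx)\big)\,d\mu\ \ge\ c_{k,\alpha}\,|\cB_x(\sqrt q)| .
\]
Moreover, $c_{k,\alpha}\ge e^{-(\sqrt k+4)^2/2}$.
\end{proposition}

\begin{proof}
We have $\EE_x|\cR|=\int\PP_x(\mu\in\cR)\,d\mu$. If $\cR$ is valid and $x'\in\cX_\mu$, the Neyman--Pearson lemma gives $\PP_x(\mu\in\cR)\ge\Phi(z-\|K(x'-x)\|)$. Optimizing over $x'$ shows that the integral is a lower bound. To attain it, put $w=Kx-\Pi_\mu Kx$ and accept $\mu$ when $\ip{w}{y-\Pi_\mu Kx}\le z\|w\|$. If $w=0$, accept with probability $1-\alpha$ instead. This is valid because $\ip{w}{Kx'-\Pi_\mu Kx}\le0$ for $x'\in\cX_\mu$.

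The integral equals $\EE\,|\{\mu:d(\mu,Kx)\le z+Z\}|$, so the inequality follows from Lemma~\ref{lem:geom}(i). Finally, for $t\ge0$ we have $\Phi(-t)\ge\Phi'(t+1)\ge e^{-(t+2)^2/2}$. With $t=z$ this gives $\sqrt{2\ell}\le z+2$. By \eqref{eq:qbounds},
\[
c_{k,\alpha}\ge\Phi(z-\sqrt q)\ge\Phi(-\sqrt k-2)\ge e^{-(\sqrt k+4)^2/2}.\qedhere
\]
\end{proof}

The oracle tests each $\mu$ in a single direction of the data space, so $n$ plays no role. But that direction depends on $x$. Our task is to learn enough about it from the data without paying for all $n$ coordinates.

\section{Sequential test inversion}\label{sec:seq}

Call a Borel function $S:\Omega\times\RR^n\to[0,\infty]$ an \emph{e-statistic} if $\EE_xS(Hx,y)\le1$ whenever $x\in\cX$ and $Hx\in\Omega$. By Markov's inequality, the region
\[
\cR_S(y)=\{\mu\in\Omega:S(\mu,y)<1/\alpha\}\cup\partial\Omega
\]
is valid. For every $g>0$, its expected volume satisfies
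\begin{equation}\label{eq:risk}
\EE_x|\cR_S(y)|\le\alpha^{-1/g}\rho_g(S,x),\qquad
\rho_g(S,x):=\EE_x\int_\Omega S(\mu,y)^{-1/g}\,d\mu .
\end{equation}
The e-statistics form a convex set, and $\rho_g$ is convex in $S$.

\subsection{The test statistic}

The construction uses a prior $\nu$ on $\cG$ under which $Kx$ lies in a set of finite diameter $D$. It also uses a number $g>0$ and positive weights $\delta_1,\dots,\delta_N$ that sum to one. Put
\[
g_j=jg/N,\qquad a_j=g_j/(1+g_j).
\]

Draw $\xi_j\sim\cN(0,\delta_jI)$ independently of each other and of $y$, and set
\[
\Delta_j=\delta_jy+\xi_j-\delta_j\textstyle\sum_{i=1}^N\xi_i .
\]
A covariance calculation shows that, under $\PP_x$, the $\Delta_j$ are independent with laws $\cN(\delta_jKx,\delta_jI)$. Let $\cF_j=\sigma(\Delta_1,\dots,\Delta_j)$, and let $\theta_j$ be the posterior mean of $Kx$ given $\cF_{j-1}$ under the prior $\nu$. Since $\cG$ is convex, $\theta_j\in K\cG$.

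For each $\mu\in\Omega$, let $w_j=\theta_j-\Pi_\mu\theta_j$. Starting from $\psi_0=0$, define
\begin{align}
\psi_j(\mu)&=\psi_{j-1}(\mu)+a_j\ip{w_j}{\Delta_j-\delta_j\Pi_\mu\theta_j}-\tfrac12a_j^2\delta_j\|w_j\|^2,\label{eq:psi}\\
S(\mu,y)&=\EE\big[e^{\psi_N(\mu)}\,\big|\,y\big].\label{eq:S}
\end{align}
The $j$-th increment is a log-likelihood ratio. It compares the null mean closest to the current guess $\theta_j$ with the point a fraction $a_j$ of the way from that mean to $\theta_j$. The fraction starts near zero and grows as the data are revealed.

\begin{proposition}[Coverage and volume]\label{prop:seq}
The function $S$ in \eqref{eq:S} is an e-statistic. If $\eta:=\frac14D^2\max_j\delta_j<1$, then
\[
\int\rho_g(S,x)\,\nu(dx)\le(1-\eta)^{-k/2}\prod_{j=1}^NW(s_j)^{1/N},\qquad s_j:=\frac{j\delta_j}{1+g_j}.
\]
\end{proposition}

\begin{proof}
If $x\in\cX_\mu$, the defining property of the projection gives
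\[
\EE_x\big[e^{\psi_j(\mu)-\psi_{j-1}(\mu)}\mid\cF_{j-1}\big]
=\exp\big(a_j\delta_j\ip{w_j}{Kx-\Pi_\mu\theta_j}\big)\le1 .
\]
Hence $S$ is an e-statistic.

For the second claim, we may assume that $W$ is finite. Let $x\sim\nu$, and put $\kappa_j=\delta_j/(1+g_j)$. Note that $a_j/g_j=1/(1+g_j)$ and $a_j^2/g_j^2+a_j^2/g_j=1/(1+g_j)$. Thus, for every $\mu$,
\begin{align*}
\EE\big[e^{-(\psi_j-\psi_{j-1})/g_j}\mid x,\cF_{j-1}\big]
&=\exp\big(-\kappa_j\ip{w_j}{Kx-\Pi_\mu\theta_j}+\tfrac12\kappa_j\|w_j\|^2\big)\\
&=\exp\big(-\kappa_j\ip{w_j}{Kx-\theta_j}-\tfrac12\kappa_j\|w_j\|^2\big).
\end{align*}
Given $\cF_{j-1}$, the variable $\ip{w_j}{Kx-\theta_j}$ has mean zero and lies in an interval of length $D\|w_j\|$. By Hoeffding's lemma, averaging its exponential over $x$ gives a factor of at most $\exp(\kappa_j^2D^2\|w_j\|^2/8)$. Since $\kappa_j\le\delta_j$ and $\|w_j\|=d(\mu,\theta_j)$, we obtain
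\begin{equation}\label{eq:onestep}
\EE\big[e^{-(\psi_j-\psi_{j-1})/g_j}\mid\cF_{j-1}\big]\le\exp\big(-\tfrac12(1-\eta)\kappa_j\,d^2(\mu,\theta_j)\big).
\end{equation}

Now define the potentials $I_0=1$ and $I_j=\int_\Omega e^{-\psi_j/g_j}\,d\mu$. We apply \eqref{eq:onestep} and then H\"older's inequality, using $g_{j-1}/g_j=(j-1)/j$ and $\theta_j\in K\cG$:
\[
\EE[I_j\mid\cF_{j-1}]
\le\int_\Omega e^{-\psi_{j-1}/g_j}\,e^{-(1-\eta)\kappa_jd^2(\mu,\theta_j)/2}\,d\mu
\le I_{j-1}^{(j-1)/j}\,W\big((1-\eta)s_j\big)^{1/j}.
\]
For $j=1$ the last step is immediate, because $\psi_0=0$. Since $j/N\le1$, Jensen's inequality yields
\[
\EE\big[I_j^{j/N}\mid\cF_{j-1}\big]\le I_{j-1}^{(j-1)/N}\,W\big((1-\eta)s_j\big)^{1/N}.
\]
Iterating this inequality and using Lemma~\ref{lem:geom}(iii), we find
\[
\EE I_N\le(1-\eta)^{-k/2}\prod_{j=1}^NW(s_j)^{1/N}.
\]
Finally, $S^{-1/g}\le\EE[e^{-\psi_N/g}\mid y]$ by Jensen's inequality, so $\int\rho_g(S,x)\,\nu(dx)\le\EE I_N$.
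\end{proof}

\subsection{Choosing the weights}

Write $C_k=1+\sqrt{2\pi k}$. In this subsection we assume that, for some $A_0\ge0$ and $A_1>0$,
\begin{equation}\label{eq:tangent}
V(r)\le(A_0+A_1r)^k\qquad\text{for all }r\ge0 .
\end{equation}
When $V$ is finite, Lemma~\ref{lem:geom}(ii) provides such a bound with $(A_0+A_1\sqrt q)^k$ arbitrarily close to $V(\sqrt q)$. Indeed, take a supporting line of $V^{1/k}$ at $\sqrt q$ and increase its slope slightly.

Let $L(r)=k\log(A_0+A_1r)$ and $m(r)=rL'(r)$. The function $m$ is non-decreasing with values in $(0,k]$, and plays the role of an effective dimension. If $s=L'(r)/r$, concavity of $L$ gives
\[
L(t)-st^2/2\le L(r)-m(r)/2-s(t-r)^2/2\qquad(t>0).
\]
Also $\int_0^\infty st\,e^{-s(t-r)^2/2}\,dt\le1+\sqrt{2\pi sr^2}\le C_k$, because $sr^2=m(r)\le k$. Lemma~\ref{lem:geom}(iii) therefore gives
\begin{equation}\label{eq:laplace}
\log W\big(L'(r)/r\big)\le\log C_k+L(r)-m(r)/2\qquad(r>0).
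\end{equation}

\begin{lemma}[Weights that attain the $\chi^2_k$ radius]\label{lem:schedule}
Assume \eqref{eq:tangent}. There is a $g>0$ such that, for every $N$, one can choose weights with $\max_j\delta_j=O(1/N)$ and
\[
\alpha^{-1/g}\prod_{j=1}^NW(s_j)^{1/N}\le C_k\,(A_0+A_1\sqrt q)^k .
\]
\end{lemma}

\begin{proof}
Put $\gamma=q-k$. For $u>0$, let
\[
r_u=\sqrt{\gamma(1+u)/u},\qquad m_u=m(r_u),\qquad \sigma_u=m_u/r_u^2=L'(r_u)/r_u .
\]
Then $m_u$ is non-increasing with values in $[m(\sqrt\gamma),k]$, and $\sigma_u$ is increasing. Define $g$ and the weights by
\[
\int_0^gm_u\,du=\gamma,\qquad \delta_j=\frac1\gamma\int_{g_{j-1}}^{g_j}m_u\,du .
\]
The weights sum to one, and $g\,m_{g_j}/(\gamma N)\le\delta_j\le gk/(\gamma N)$. The lower bound gives $s_j\ge\sigma_{g_j}$, so $s_j\ge\sigma_u$ for all $u\le g_j$. Since $W$ is non-increasing, \eqref{eq:laplace} implies
\[
\frac1N\sum_{j=1}^N\log W(s_j)\le\log C_k+\frac1g\int_0^g\Big(L(r_u)-\frac{m_u}2\Big)du .
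\]
We have $\frac d{du}\log r_u=-\frac1{2u(1+u)}$, and hence
\[
\frac d{du}\big[uL(r_u)\big]=L(r_u)-\frac{m_u}{2(1+u)} .
\]
As $uL(r_u)\to0$ when $u\to0$, it follows that
\[
\frac1g\int_0^g\Big(L(r_u)-\frac{m_u}2\Big)du=L(r_g)-\frac1{2g}\int_0^gm_u\,\frac u{1+u}\,du .
\]

Because $m_u\le k$, we have $g\ge\gamma/k$, and so $r_g^2=\gamma+\gamma/g\le q$. Moreover, $u/(1+u)$ is increasing. Among functions with values in $[0,k]$ and integral $\gamma$, the last integral is therefore smallest for $k\mathbf 1_{[0,\gamma/k]}$. Thus
\[
\int_0^gm_u\,\frac u{1+u}\,du\ge\gamma-k\log(1+\gamma/k)=2\ell ,
\]
by \eqref{eq:q}. Altogether, $\frac1N\sum_j\log W(s_j)\le\log C_k+L(\sqrt q)-\ell/g$, which is the claim.
\end{proof}

These weights depend on $V$. Equal weights need no such knowledge, and cost at most an extra factor $\sqrt e$ in the bound on the volume radius.

\begin{corollary}[Equal weights]\label{cor:equal}
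Take $g=q/k-1$, $N>D^2/4$ and $\delta_j=1/N$. Then $\cR_S$ is valid, and
\[
\int\EE_x|\cR_S(y)|\,\nu(dx)\le\Big(1-\frac{D^2}{4N}\Big)^{-k/2}e^{k/2}\,C_k\,V(\sqrt q).
\]
\end{corollary}

\begin{proof}
Assume $V$ is finite. Here $s_j=s(j/N)$, where $s(u)=u/(1+gu)$ is increasing and $s(1)=k/q$. By Lemma~\ref{lem:geom}(iii),
\[
\frac1N\sum_{j=1}^N\log\frac{W(s_j)}{W(k/q)}\le\frac k2\int_0^1\log\frac{s(1)}{s(u)}\,du=\frac{k\log(1+g)}{2g}=\frac k2-\frac\ell g .
\]
The solution of $L'(r)/r=k/q$ satisfies $r^2=qm(r)/k\le q$. So \eqref{eq:laplace} gives $W(k/q)\le C_k(A_0+A_1\sqrt q)^k$, and hence $W(k/q)\le C_kV(\sqrt q)$. Now apply \eqref{eq:risk} and Proposition~\ref{prop:seq}.
\end{proof}

\begin{remark}[Computation]
Both parts of Proposition~\ref{prop:seq} remain true if the conditional expectation in \eqref{eq:S} is replaced by an average over any fixed number of draws of $\xi$, even one. Testing whether $\mu$ belongs to the region then takes $N$ projections per draw. Each is the convex program that defines $\lambda^1$. Coverage holds for any $\cF_{j-1}$-measurable $\theta_j$, so a poor prior or an approximate posterior mean affects only the size of the region.
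\end{remark}

\section{The minimax volume under arbitrary convex constraints}\label{sec:minimax}

\subsection{A geometric characterization}

We first remove the prior. This is a form of the Bayes--minimax duality used in \cite{EHS}.

\begin{lemma}[From priors to the worst case]\label{lem:minimax}
Let $g,b>0$. Suppose that $\inf_S\int\rho_g(S,x)\,\nu(dx)\le b$ for every finitely supported prior $\nu$ on $\cG$, where $S$ ranges over e-statistics. Then some e-statistic satisfies $\rho_g(S,x)\le b$ for all $x\in\cG$.
\end{lemma}

\begin{proof}
Let $x_1,x_2,\dots$ be dense in $\cG$. Fix $M$ and put $b'=b+1/M$. Let $\mathcal A\subseteq\RR_+^M$ consist of the vectors that dominate $(\rho_g(S,x_i))_{i\le M}$ for some e-statistic $S$. This set is non-empty, convex and closed upward.

If $(b',\dots,b')\notin\mathcal A$, a separating hyperplane gives a probability vector $\nu$ with $\ip\nu a\ge b'$ for all $a\in\mathcal A$. Mix $\nu$ with the uniform prior on $x_1,\dots,x_M$, giving the latter weight $\epsilon$. Under the mixture, every $S$ has average risk at least $(1-\epsilon)b'$. For small $\epsilon$ this contradicts the hypothesis. Hence there is an $S_M$ with $\rho_g(S_M,x_i)\le b+1/M$ for $i\le M$.

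Each $S_M$ is finite almost everywhere. By \cite[Lemma A1.1]{DS}, any sequence of such non-negative functions has convex combinations $\tilde S_M\in\operatorname{conv}(S_M,S_{M+1},\dots)$ that converge almost everywhere in $[0,\infty]$. Set $S=\liminf_M\tilde S_M$ at every point. By Fatou's lemma, $S$ is an e-statistic. By convexity of $\rho_g$ and Fatou's lemma, $\rho_g(S,x_i)\le b$ for every $i$. Since the Gaussian density is continuous in its mean, $\rho_g(S,\cdot)$ is lower semicontinuous, and the bound extends to all of $\cG$.
\end{proof}

\begin{theorem}[Minimax volume]\label{thm:main}
For all matrices $K$ and $H$, every closed convex $\cX$, every non-empty convex $\cG\subseteq\cX$, and every $0<\alpha\le1/2$,
\begin{equation}\label{eq:main}
c_{k,\alpha}\,V(\sqrt q)\ \le\ \sup_{x\in\cG}\cV_\alpha(\{x\})\ \le\ \cV_\alpha(\cG)\ \le\ \big(1+\sqrt{2\pi k}\big)\,V(\sqrt q).
\end{equation}
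In particular, with an absolute implied constant,
\begin{equation}\label{eq:sqrte}
\cV_\alpha(\cG)^{1/k}\le\big(\sqrt e+O(k^{-1/2})\big)\,\sup_{x\in\cG}\cV_\alpha(\{x\})^{1/k}.
\end{equation}
\end{theorem}

\begin{proof}
The first inequality is Proposition~\ref{prop:oracle}, and the second is immediate. For the third, assume $V(\sqrt q)<\infty$. Choose $A_0,A_1$ as in \eqref{eq:tangent}, and take $g$ from Lemma~\ref{lem:schedule}. This $g$ does not depend on the prior or on $N$.

For a finitely supported prior, $D$ is finite, so $\eta\to0$ as $N\to\infty$. Proposition~\ref{prop:seq} and Lemma~\ref{lem:schedule} then verify the hypothesis of Lemma~\ref{lem:minimax} with
\[
b=\alpha^{1/g}C_k(A_0+A_1\sqrt q)^k .
\]
By \eqref{eq:risk}, the resulting region has expected volume at most $C_k(A_0+A_1\sqrt q)^k$ throughout $\cG$. Letting $(A_0+A_1\sqrt q)^k$ decrease to $V(\sqrt q)$ proves \eqref{eq:main}. Finally, \eqref{eq:sqrte} follows from the lower bound on $c_{k,\alpha}$.
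\end{proof}

\begin{remark}[Sharpness]
Let $K=H=I_k$. If $\cX$ is the centered ball of radius $\sqrt q$ and $\cG=\{0\}$, Proposition~\ref{prop:oracle} gives $\cV_\alpha(\cG)=c_{k,\alpha}V(\sqrt q)$. So the lower constant is exact.

If $\cG=\cX=\RR^k$ and $k\to\infty$ with $\alpha$ fixed, then $V(\sqrt q)^{1/k}\to\sqrt{2\pi e}$. The quantity $\cV_\alpha(\cG)^{1/k}$ has the same limit, by \eqref{eq:main} and by Theorem~\ref{thm:entropy} below applied with uniform priors on large cubes. The oracle volume is $\EE(z+Z)_+^k$ times the volume of the unit ball, and its $k$-th root tends to $\sqrt{2\pi}$. So the upper bound is asymptotically exact in volume radius, and $\sqrt e$ cannot be lowered. In other words, to first order, no convex constraint makes the price of not knowing $x$ higher than it is in the unconstrained problem.
\end{remark}

The set $\cG$ need not be chosen in advance.

\begin{corollary}[Adaptation]\label{cor:adapt}
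Let $\cG_1,\cG_2,\dots$ be non-empty convex subsets of $\cX$, and let $\omega_j>0$ with $\sum_j\omega_j\le1$. There is one valid region such that, for every $j$,
\[
\sup_{x\in\cG_j}\EE_x|\cR(y)|\le2C_k\Big(1+\sqrt{2\log(1/\omega_j)/q}\Big)^k\sup_{x\in\cG_j}|\cB_x(\sqrt q)| .
\]
\end{corollary}

\begin{proof}
Intersect the regions that Theorem~\ref{thm:main} provides for the sets $\cG_j$ at levels $\alpha\omega_j$. Then use \eqref{eq:qbounds} and Lemma~\ref{lem:geom}(i).
\end{proof}

Adapting to $e^{o(k)}$ sets therefore costs only a factor $1+o(1)$ in this bound on the volume radius. Under non-negativity constraints, one may for instance take $\cG_j=\{x\ge0:\|x\|_1\le2^j\}$ and $\omega_j=1/(j(j+1))$.

\subsection{An exact first-order formula}

For $\cG=\cX$, the remaining factor $\sqrt e$ can be removed by using a less geometric quantity. Let $\mathcal P$ be the set of compactly supported priors on $\cX$ under which $Hx$ has a bounded density. For $\sigma>0$, define
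\[
\hh(\sigma)=\sup_{\nu\in\mathcal P}h\big(Hx\mid Kx+\sigma\varepsilon\big),\qquad \hh=\hh(1),
\]
where $x\sim\nu$ and $h(\cdot\mid\cdot)$ is conditional differential entropy. It is finite for each $\nu\in\mathcal P$.

We use two classical results.

\emph{Reverse hypercontractivity} \cite{Borell}. Let $0<\sigma<\tau$ and $f\ge0$. Put $\tilde f(\theta)=\EE f(\theta+\sqrt{\tau^2-\sigma^2}\,\varepsilon)$. If $b<a<1$ and $\sigma^2/\tau^2\le(1-a)/(1-b)$, then
\begin{equation}\label{eq:borell}
\|\tilde f(\theta+\sigma\varepsilon)\|_b\ge\|f(\theta+\tau\varepsilon)\|_a ,
\end{equation}
where $\|U\|_a=(\EE U^a)^{1/a}$ and $\|U\|_0=\exp\EE\log U$.

\emph{The minimax theorem} \cite{Fan}. Let $\mathcal U$ be compact and convex, and let $\mathcal U'$ be convex. If a real function on $\mathcal U\times\mathcal U'$ is concave and upper semicontinuous in its first argument and convex in its second, then the maximum over $\mathcal U$ and the infimum over $\mathcal U'$ commute.

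\begin{theorem}[Entropy formula]\label{thm:entropy}
For all $K$ and $H$, every closed convex $\cX$, and every $0<\alpha\le1/2$,
\[
\hh-2\sqrt k\ \le\ \log\cV_\alpha(\cX)\ \le\ \hh+\sqrt{2k\log(4/\alpha)}+\log(8/\alpha).
\]
The upper bound is achieved by a region whose log-volume obeys it for every $y$.
\end{theorem}

\begin{proof}
\emph{Scaling.} Let $\sigma<\tau$. Contracting a prior by the factor $\sigma/\tau$ toward a point of $\cX$ keeps it in $\mathcal P$. The contracted problem at noise level $\sigma$ is an affine image of the original problem at noise level $\tau$. Hence
\begin{equation}\label{eq:hscale}
\hh(\tau)\le\hh(\sigma)+k\log(\tau/\sigma).
\end{equation}

\emph{Lower bound.} Let $\cR$ be valid, with $\sup_x\EE_x|\cR|\le v$, and put $\varphi(\mu,y)=\PP(\mu\in\cR\mid y)$. Fix $0<\eta<1$. Let $y'=Kx+\sqrt{1-\eta}\,\varepsilon$ and $\tilde\varphi(\mu,\theta)=\EE\varphi(\mu,\theta+\sqrt\eta\,\varepsilon)$. Apply \eqref{eq:borell} with $a=\eta$ and $b=0$. Since $\varphi^\eta\ge\varphi$, for every $x\in\cX$ we get
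\[
\EE_x\log\tilde\varphi(Hx,y')\ge\eta^{-1}\log(1-\alpha)\ge-\eta^{-1}\log2 .
\]
Let $\nu\in\mathcal P$, and let $f(\mu\mid y')$ be the posterior density of $Hx$. By Jensen's inequality,
\[
h(Hx\mid y')+\EE\log\tilde\varphi(Hx,y')=\EE\log\frac{\tilde\varphi(Hx,y')}{f(Hx\mid y')}
\le\log\EE\int\tilde\varphi(\mu,y')\,d\mu\le\log v .
\]
With \eqref{eq:hscale}, this gives $\hh\le\log v+\eta^{-1}\log2-\frac k2\log(1-\eta)$. For $\eta=1/(1+\sqrt k)$, the last two terms sum to at most $(1+\sqrt k)\log2+\sqrt k/2\le2\sqrt k$.

\emph{Upper bound for one prior.} Assume $\hh<\infty$. Put $t=\log(4/\alpha)$, $\eta=\sqrt{2t/k}$ and $\tau^2=1+\eta$. Fix $\nu\in\mathcal P$, and let $f$ now be the posterior density of $Hx$ given $y''=Kx+\tau\varepsilon$. Define
\[
\beta(x)=-\EE_x\log f(Hx\mid y'').
\]
Since $\nu$ has compact support, the log posterior and log prior densities differ by $O(1+\|y''\|)$. So $\beta$ is $\nu$-integrable.

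Let $A=\{\beta>\hh(\tau)+t\}$, and suppose $\nu(A)>0$. The conditioned prior $\nu_A$ belongs to $\mathcal P$. Write $f_A$ for its posterior density. By the chain rule and the data processing inequality for relative entropy,
\[
\hh(\tau)+t\le\EE_{\nu_A}\beta
=h_{\nu_A}(Hx\mid y'')+\EE_{\nu_A}\mathrm{KL}\big(f_A(\cdot\mid y'')\,\|\,f(\cdot\mid y'')\big)
\le\hh(\tau)+\mathrm{KL}(\nu_A\|\nu).
\]
As $\mathrm{KL}(\nu_A\|\nu)=-\log\nu(A)$, we conclude that $\nu(A)\le e^{-t}$.

Let $\tilde f(\mu\mid\theta)=\EE f(\mu\mid\theta+\sqrt\eta\,\varepsilon)$, which is a probability density in $\mu$. Inequality \eqref{eq:borell} with $a=0$ and $b=-\eta$ gives
\[
\EE_x\tilde f(Hx\mid y)^{-\eta}\le e^{\eta\beta(x)} .
\]
Put $\log v=\hh+\sqrt{2kt}+t$. By \eqref{eq:hscale}, $\log v\ge\hh(\tau)+t+t/\eta$. The region $\{\mu:\tilde f(\mu\mid y)\ge1/v\}$ has volume at most $v$. By Markov's inequality, it misses $Hx$ with probability at most $e^{-t}$ when $x\notin A$. Its $\nu$-average coverage is therefore at least $1-2e^{-t}=1-\alpha/2$.

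\emph{Upper bound for all parameters.} Let $\mathcal U$ be the set of $\varphi\in L^\infty(\Omega\times\RR^n)$ with $0\le\varphi\le1$ and $\int\varphi(\mu,y)\,d\mu\le v$ for almost every $y$. This set is convex and weak-$*$ compact. Under each $\nu\in\mathcal P$, the pair $(Hx,y)$ has a density, so $\EE_\nu\varphi(Hx,y)$ is weak-$*$ continuous in $\varphi$. By the minimax theorem, a single $\varphi\in\mathcal U$ satisfies $\EE_\nu\varphi(Hx,y)\ge1-\alpha/2$ for all $\nu\in\mathcal P$. Choose a Borel version with $\int\varphi(\mu,y)\,d\mu\le v$ for every $y$.

Let $x_i(\mu)$ be the projection of the $i$-th point of $\mathbb Q^p$ onto $\cX_\mu$. These points are dense in $\cX_\mu$. Each map $x_i$ is Borel and locally bounded on $\Omega$, by the argument given for $\Pi_\mu$ in Section~\ref{sec:warm}. If $\mu$ is uniform on a compact subset of $\Omega$ of positive volume, the law of $x_i(\mu)$ lies in $\mathcal P$. Hence
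\[
\EE_{x_i(\mu)}\varphi(\mu,y)\ge1-\alpha/2
\]
for all $i$ and all $\mu$ outside a null set $\Omega_0$. By continuity in $x$, the same bound holds for all $x\in\cX_\mu$ when $\mu\notin\Omega_0$. The region $\{\mu:\varphi(\mu,y)\ge1/2\}\cup\Omega_0\cup\partial\Omega$ is then valid, by Markov's inequality applied to $1-\varphi$. Its volume is at most $2v$.
\end{proof}

For fixed $\alpha$, we obtain $\cV_\alpha(\cX)^{1/k}=(1+O(k^{-1/2}))\,e^{\hh/k}$ uniformly over all problems. No product structure is assumed. To this order it also makes no difference whether one controls the expected volume or the largest volume over all data.

\subsection{Convex regions}

The regions above need not be convex. Requiring convexity costs at most an absolute constant, which we have not tried to optimize. The construction averages statistics of the kind used in polyhedral estimation \cite{JN}.

\begin{theorem}[Polyhedral regions]\label{thm:convex}
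If $\cG$ is compact and convex, there is a valid region that is a convex polyhedron for every $y$ and satisfies
\[
\sup_{x\in\cG}\EE_x|\cR(y)|\le2\cdot104^k\,V(\sqrt q).
\]
\end{theorem}

\begin{proof}
Put $r=\sqrt q$ and assume $V(r)<\infty$. Call an affine function $\ip u\mu-\ip by-c$ \emph{admissible} if $\|b\|\le1$ and the function is non-positive at $(Hx,Kx)$ for all $x\in\cX$. Let $\mathcal C$ be the convex hull of all maxima of at most $5^k$ admissible functions.

For $f\in\mathcal C$ and $x\in\cX$, the variable $f(Hx,Kx+\varepsilon)$ is bounded by a convex combination of terms $\max_j\ip{-b_j}\varepsilon$. This bound is $1$-Lipschitz in $\varepsilon$ and has mean at most $\sqrt{2k\log5}$. By Gaussian concentration, the polyhedron
\[
\cR(y)=\{\mu:f(\mu,y)\le\tau\},\qquad \tau=\sqrt{2k\log5}+\sqrt{2\ell},
\]
is valid. By the Cauchy--Schwarz inequality and \eqref{eq:qbounds}, $\tau\le2.06\,r$.

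Let $J(f,\theta)=\log\int_{\RR^k}e^{-kf(\mu,\theta)/r}\,d\mu$, and restrict attention to those $f$ for which it is finite. The function $J$ is convex in $f$ by H\"older's inequality. It is $(k/r)$-Lipschitz in $\theta$, and concave in $\theta$ by Pr\'ekopa's theorem \cite{Prekopa}. Bounding $J(f,\cdot)$ by a supporting hyperplane at $Kx$ gives
\begin{equation}\label{eq:polyvol}
\EE_x|\cR(y)|\le e^{k\tau/r}\,\EE_xe^{J(f,y)}\le e^{k\tau/r+k^2/(2q)}\,e^{J(f,Kx)}\le e^{2.56k}\,e^{J(f,Kx)} .
\end{equation}

Fix a point of $\cG$, and translate so that it is $0$. The convex set $M=\cB_0(r)$ has positive finite volume and contains $0$. So the closure $T$ of $M-M$ is the unit ball of a norm, and $M\subseteq T$. Take a $\frac12$-net $\{u_j\}$ of the dual unit sphere with at most $5^k$ points.

Scaling $x$ toward $0$ shows that $r\ip{u_j}{Hx}-r\le\|Kx\|$ for all $x\in\cX$. Separate the convex set $\{(Kx,\,r\ip{u_j}{Hx}-r):x\in\cX\}$ from the open cone $\{(\theta,t):t>\|\theta\|\}$. This gives a vector $b_j$ such that $r\ip{u_j}\mu-\ip{b_j}y-r$ is admissible. The maximum $f$ of these functions satisfies $f(\mu,0)\ge r(\|\mu\|_T/2-1)$. Therefore
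\[
e^{J(f,0)}\le e^k\,k!\,(2/k)^k\,|T|\le\frac e{\sqrt\pi}\,8^k\,V(r).
\]
Here we used $k!\le e\,k^{k+1/2}e^{-k}$ and the Rogers--Shephard inequality \cite{RS}, which gives $|M-M|\le\binom{2k}k|M|\le4^k|M|/\sqrt{\pi k}$.

Such an $f$ exists for each point of $\cG$. By the minimax theorem, a single $f\in\mathcal C$ satisfies $e^{J(f,Kx)}\le2\cdot8^kV(r)$ for all $x\in\cG$. The claim follows from \eqref{eq:polyvol}, since $8e^{2.56}<104$.
\end{proof}

\section{Comparisons with existing constructions}\label{sec:compare}

\subsection{The three classical statistics}

The next result covers strict bounds \cite{Stark}, the improved regions of \cite{source}, and the likelihood ratio region with its optimal threshold. The threshold may depend on $\mu$. The example is a block version of the one that \cite{source} uses to show that $\lambda^2_c$ has heavy tails.

\begin{proposition}[Calibration does not suffice]\label{prop:three}
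There is an absolute constant $m_0$ with the following property. Let $m\ge m_0$, $n=p=k(m+1)$, $K=I$, $\cG=\cX=\RR_+^p$ and $H=I_k\otimes(1,-1,\dots,-1)$. Then every valid region $\cR(y)=\{\mu:\lambda(\mu,y)\le\delta(\mu)\}$ with $\lambda\in\{\lambda^1,\lambda^2_u,\lambda^2_c\}$ satisfies
\[
\sup_{x\in\cX}\EE_x|\cR(y)|\ge\Big(\frac n{8q}\Big)^{k/2}V(\sqrt q).
\]
\end{proposition}

\begin{proof}
Fix $\mu\ge0$, and let $x$ have blocks $(\mu_l,0,\dots,0)$. Consider one block, with noise $\varepsilon_0,\dots,\varepsilon_m$ and $M=\max_i|\varepsilon_i|$. Its contribution to $\lambda^1(\mu,y)$ is
\[
\min_{v\in\RR_+^m}\Big\{\Big(\sum_{i=1}^mv_i-\varepsilon_0\Big)^2+\sum_{i=1}^m(v_i-\varepsilon_i)^2\Big\}
\ge\sum_{i=0}^m\varepsilon_i^2+\min_{t\ge0}(t^2-4Mt)=\sum_{i=0}^m\varepsilon_i^2-4M^2 .
\]
Its contribution to $\inf_{x'\ge0}\|x'-y\|^2$ is at most $\varepsilon_0^2+\sum_{i\ge1}(\varepsilon_i)_-^2$. So the block contributes at least $\sum_{i\ge1}(\varepsilon_i)_+^2-4M^2$ to $\lambda^2_c$.

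Over all blocks, the first terms have total mean $km/2$ and variance $5km/4$. The second terms have total mean $O(k\log m)$. By Chebyshev's and Markov's inequalities, $\PP_x(\lambda^2_c(\mu,y)>km/4)>1/2$ once $m\ge m_0$. Since $\lambda\ge\lambda^2_c$, validity forces $\delta(\mu)\ge km/4\ge n/8$ for every $\mu\ge0$.

Now let $x$ have blocks $t(2m,1,\dots,1)$, and note that $HH^\top=(m+1)I$. Fix $\varepsilon$ and let $t$ be large. Every $\mu$ with $\|\mu-Hy\|^2\le(m+1)n/8$ is then non-negative, and so is $y+H^\top(\mu-Hy)/(m+1)$. For such $\mu$,
\[
\lambda(\mu,y)\le\lambda^1(\mu,y)\le\|\mu-Hy\|^2/(m+1)\le\delta(\mu).
\]
Thus $\cR(y)$ contains a ball of radius $\sqrt{(m+1)n/8}$ for all large $t$. On the other hand, every $\cB_{x'}(\sqrt q)$ lies in a ball of radius $\sqrt{(m+1)q}$. Fatou's lemma as $t\to\infty$ completes the proof.
\end{proof}

\subsection{Regions of a fixed shape}

For $k=1$, a fixed interval centered at a good estimator is nearly minimax \cite{Donoho}. The analogous statement fails for large $k$, whatever estimator is used.

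\begin{proposition}[The shape must depend on the data]\label{prop:shape}
Let $\alpha<1/2$, and let $\cG=\cX$ consist of the pairs $x=(\mu,\Theta)$ with $\mu\in\RR^k$, $\Theta\succeq\mu\mu^\top$ and $\operatorname{tr}\Theta\le1$. Let $Hx=\mu$ and $Kx=k\sqrt q\,\operatorname{vec}\Theta$. If $C$ is convex and the region $\hat\mu(y)+C$ is valid, then $|C|\ge(k/8)^{k/2}V(\sqrt q)$.
\end{proposition}

\begin{proof}
Let $B$ be the unit ball of $\RR^k$. We have $\cB_x(\sqrt q)\subseteq(\Theta+I/k)^{1/2}B$. By the inequality of arithmetic and geometric means, $V(\sqrt q)\le(2/k)^{k/2}|B|$.

For a unit vector $v$, the parameters $(\pm v,vv^\top)$ give the same law for $y$. So the region contains both $v$ and $-v$ with positive probability. Hence $2B\subseteq C-C$, and the Rogers--Shephard inequality gives $|C|\ge2^{-k}|B|$.
\end{proof}

Table~\ref{tab:summary} summarizes the comparison.

\begin{table}[ht]
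\centering
\caption{Worst-case volume radius of each construction, relative to $\sup_{x\in\cG}\cV_\alpha(\{x\})^{1/k}$.}
\label{tab:summary}
\smallskip
\begin{tabular}{lll}
\toprule
Construction & Ratio & Reference\\
\midrule
$\lambda^1,\lambda^2_u,\lambda^2_c$ with any thresholds & can be $\gtrsim\sqrt{n/q}$ & Proposition~\ref{prop:three}\\
Fixed convex shape, any estimator & can be $\gtrsim\sqrt k$ & Proposition~\ref{prop:shape}\\
Polyhedral regions ($\cG$ compact) & always $O(1)$ & Theorem~\ref{thm:convex}\\
Mixtures of sequential tests & always $\le\sqrt e+O(k^{-1/2})$ & Theorem~\ref{thm:main}\\
\bottomrule
\end{tabular}
\end{table}

\section{Discussion}\label{sec:discussion}

Under any convex constraint, the minimax volume of a confidence region for $k$ functionals is governed by a $\chi^2_k$ radius in the data space, however large $n$ and $p$ are. The failure of the Burrus conjecture thus reflects the choice of test statistic, not a limit on the attainable volume. The quantity $V(\sqrt q)$ also gives a benchmark for any proposed method. It is the maximum of a log-concave function over $\cG$, and it does not involve the null distribution of a test statistic.

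Several questions remain open. First, the minimax regions are obtained through duality, and we do not claim that they can be computed in polynomial time. The explicit procedure of Corollary~\ref{cor:equal} has finite-sample coverage on all of $\cX$, but its size guarantee is an average over the chosen prior. The method of \cite{SS} is a natural starting point for finding a least favorable one.

Second, our bounds concern the worst case over convex sets $\cG$, or over countable families of them. They do not say that one procedure matches the oracle at every $x$. We also do not have an analogue of the entropy formula for $\cG\ne\cX$.

Finally, the proofs rely on Gaussian noise, through the splitting of the data and through reverse hypercontractivity. Poisson counts can also be split into independent pieces, and they are the natural model in unfolding \cite{SPK}. It would be useful to know whether Theorem~\ref{thm:main} holds for them, with a Hellinger distance in place of $\|K(x'-x)\|$.

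\end{document}
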